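# Beyond one half: 8/15-maximin share allocations for separable concave valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri, Kulkarni, Kulkarni and Mehta proved that agents with separable piecewise-linear concave (SPLC) valuations can each be given half of their maximin share. We raise this guarantee to 8/15. The result holds for the stronger AnyPrice share with equal entitlements, and an (8/15 − ε)-approximation can be computed in polynomial time. We also show that no guarantee above 2/3 is possible for SPLC valuations.

## 1. Introduction

There are $n$ agents and several types of indivisible items, with $k_j$ identical copies of type $j$. A bundle is a nonnegative integer vector $S$. An *SPLC valuation* has the form
$$v(S)=\sum_j\sum_{c=1}^{S_j}v_{j,c},\qquad v_{j,1}\ge v_{j,2}\ge\dots\ge 0 .$$
The input lists every agent's marginals $v_{j,c}$ for $c\le k_j$. Later marginals are zero.

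An agent's *maximin share* (MMS) [4] is the largest $z$ such that the items can be partitioned into $n$ bundles each worth at least $z$ to her. Her *AnyPrice share* (APS) with entitlement $1/n$ [1] is the largest $z$ for which some random bundle is always worth at least $z$ and contains each item with probability at most $1/n$. Clearly $\mathrm{APS}\ge\mathrm{MMS}$.

**Previous results.** Chekuri, Kulkarni, Kulkarni and Mehta [5] gave a polynomial-time $1/2$-MMS algorithm for SPLC valuations, which also gives $1/2$-APS with equal entitlements. To my knowledge this is still the best guarantee, even for existence. For the larger class of submodular valuations the best known MMS guarantee is $10/27$ [3], and for the smaller class of additive valuations it is $7/9$ [8]; see [10] for a recent account.

The best impossibility bound I know for SPLC valuations is $20/21$, inherited from the additive case [6]. A bound of $2/3$ is known for the larger class of assignment valuations [9].

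**New results.**

**Theorem 1.** Every instance with SPLC valuations has an allocation giving each agent at least $8/15$ of her APS, and hence of her MMS. For every $\varepsilon\in(0,1)$, an allocation giving each agent at least $(1-\varepsilon)\frac{8}{15}$ of her APS can be computed in time polynomial in the input size and $1/\varepsilon$.

**Theorem 2.** For every even $n$ there is an SPLC instance with three item types in which every allocation gives some agent at most $\frac23(1+1/\sqrt n)$ of her MMS.

The optimal constant therefore lies in $[8/15,\,2/3]$. Its exact value remains open.

**Approach.** Scale all shares to 15, so that each agent needs value 8. We first form bags greedily, preferring the most plentiful items. Each agent left without a bag can then be brought above 7 in one of two ways. Either she takes a common bundle of plentiful items, or she splits a two-item bag with its holder. We show that the remaining items supply the missing unit of value to all of these agents.

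Several ingredients are standard: bag filling [7], minimal acceptable bundles [11], matching agents to acceptable bags as in the lone-divider method, rounding with the loss of one item [12], and gradually lowering guessed shares [2, 5]. The proofs below are self-contained, apart from the integrality of network flows.

## 2. Preliminaries

Extend $v$ to nonnegative real vectors by linear interpolation in each coordinate. The extension is concave and nondecreasing. The *tangent* of $v$ at an integer vector $q$ is given by
$$p_j=v_{j,q_j+1},\qquad C_j=\sum_{c\le q_j}(v_{j,c}-p_j),\qquad C=\sum_j C_j .$$
Any $z$ copies of type $j$ are worth at most $C_j+p_jz$. If $\lfloor y\rfloor=q$ and $0\le y'\le y$, then
$$v(y)=C+p\cdot y,\qquad v(y)-v(y')\ge p\cdot(y-y'). \tag{1}$$

**Lemma 3 (rounding).** Let $N$ be an integer vector, and let $y_i,p_i\ge0$ be vectors with $\sum_i y_i\le N$. In polynomial time one can find integer vectors $z_i\ge\lfloor y_i\rfloor$ with $\sum_i z_i\le N$ and
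$$p_i\cdot z_i\ge p_i\cdot y_i-\max\{p_{ij}:y_{ij}\notin\mathbb Z\},$$
where an empty maximum is zero.

*Proof.* Set aside the integer parts. Order each agent's fractional coordinates by nonincreasing $p_{ij}$. We seek values in $[0,1]$ for these coordinates that respect the remaining supplies, such that each prefix sum of each agent is at least the floor of its original value. This is a feasible network flow problem with integer bounds, so it has an integer solution. Each prefix sum falls by less than 1, and summation by parts gives the claim. ∎

Most of the paper proves the following statement.

**Proposition 4.** Given positive targets $\mu_i$, one can compute in polynomial time an allocation in which every agent with $\mu_i\le \mathrm{APS}_i$ receives value at least $\frac8{15}\mu_i$.

*Proof of Theorem 1 from Proposition 4.* An agent has positive APS exactly when at least $n$ items have positive singleton value to her. In that case her APS is at least her smallest positive singleton value $\delta_i$. Discard the agents with zero APS; this does not lower the other shares. Taking $\mu_i=\mathrm{APS}_i$ proves existence.

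For computation, start with $\mu_i=V_i$, the agent's value for all the items. Run the algorithm. If some agent receives less than $\frac8{15}\mu_i$, multiply her target by $1-\varepsilon$ and repeat. A target is lowered only when it exceeds $\mathrm{APS}_i$, so $\mu_i\ge(1-\varepsilon)\mathrm{APS}_i$ always holds. Each target is lowered $O(1+\varepsilon^{-1}\log(V_i/\delta_i))$ times. ∎

## 3. The algorithm

Scale the valuations so that all targets equal 15. Call an agent *sound* if her APS is at least 15. We must give every sound agent value at least 8. Items left at the end are allocated arbitrarily.

### Step 0: single items

While some item alone is worth at least 8 to some agent, give it to her and remove both.

The remaining sound agents stay sound. Indeed, condition the random bundle on avoiding the removed item. Every other item then has probability at most $\frac{1/n}{1-1/n}=\frac1{n-1}$.

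Stop if no agent remains. Otherwise, reuse $n$ and $k_j$ for the reduced instance. All marginals of the remaining types are now below 8. Each sound agent has a random bundle $S$, her *witness*, with $v(S)\ge15$ always and $\mathbb E S_j\le k_j/n$.

### Step 1: forming bags

Divide the copies of type $j$ into *blocks* $(j,1),\dots,(j,\lceil k_j/n\rceil)$. All of them have size $n$, except possibly the last. Write $|b|$ for the initial size of block $b$.

An agent gives block $(j,c)$ the *weight* $w(j,c)=v_{j,c}$. We identify a set $B$ of blocks with the bundle containing one item from each. Thus $v(B)\ge w(B)=\sum_{b\in B}w(b)$. The agent *accepts* $B$ if $w(B)\ge8$. For a sound agent, concavity gives
$$\sum_b |b|\,w(b)=n\,v(k/n)\ge n\,\mathbb E\,v(S)\ge 15n. \tag{2}$$

We create one bag per round. An *assignment* gives all existing bags to distinct agents who accept them. An agent is *active* if some assignment leaves her without a bag. The *height* of a block is its number of items not yet in bags. A round proceeds as follows.

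1. List the nonempty blocks by nonincreasing height. If no active agent accepts the whole list, end Step 1.
2. Scan the list from last to first. Delete a block whenever some active agent accepts what remains.
3. Form a new bag with one item from each surviving block.

An assignment always exists, because each new bag is accepted by an active agent. Restricting assignments shows that an agent who is active at the end was active in every round.

For such an agent, any bag $B$ and any $g\in B$, the deletion rule gives
$$w\big((B\setminus\{g\})\cup\{\text{blocks preceding }g\text{ in that round}\}\big)<8. \tag{3}$$
Applying (3) to a lightest block of $B$ shows that
$$B\text{ has at most two blocks, or } w(B)<12. \tag{4}$$

At any time, let $r$ be $n$ minus the number of bags. The *surplus* of a block is its height minus $r$. A round leaves the surplus unchanged if it uses the block, and raises it by one otherwise. So **surpluses never decrease**.

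Let $t$ be the final value of $r$. If $t=0$, any assignment satisfies everyone, so assume $t\ge1$. From now on, "active" means active at the end of Step 1. At that time define:

- $P$, the set of nonempty blocks;
- $\sigma_b$, the surplus of block $b$;
- the *base* $A=\{b:\sigma_b\ge0\}\subseteq P$, with $a_j$ blocks of type $j$.

Every active agent has
$$w(P)<8. \tag{5}$$
Blocks of size $n$ start with surplus zero, so they belong to $A$. Hence every block $(j,c)$ has $c\le a_j+1$. The unallocated items outside the bags form the *pool*.

### Step 2: splitting pairs

For an active agent, a block is *large* if its weight exceeds 7, and *small* otherwise. A bag containing two large blocks is a *large pair* for her. By (3), such a bag contains nothing else.

An active agent is a *base agent* if she has fewer than $t$ large pairs, or if $A$ contains a block that is large for her. Otherwise she is a *splitter*.

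Fix an assignment, and call its $t$ unassigned agents *free*. While there is a free splitter $i$, choose one of her large pairs $B$ that has not been split. Let $i'$ be its holder.

- If $i'$ is a splitter and some block of $B$ is large for $i'$, *split* $B$: give that item to $i'$ and the other item to $i$. Both become *owners*, and $i$ is no longer free.
- Otherwise, give $B$ to $i$ and make $i'$ free in her place.

This is well defined. Each split reduces the number of free agents by one, so fewer than $t$ bags have been split when $B$ is chosen. If we regard split bags as still assigned to their last holders, we always have an assignment. Replacing $i'$ by $i$ in it shows that $i'$ is active. Each bag is reassigned at most once and split at most once, so the process terminates.

We end with $u_0$ free base agents and $o_0$ owners, where $u_0+o_0/2=t$. Give each free base agent the bundle $A$. This is possible because every block of $A$ has height at least $t$. These $u_0+o_0$ agents are *waiting*. Everyone else holds a bag she accepts.

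### Step 3: completion by one item

While some waiting owner can reach value at least 8 by adding one pool item, give her such an item; she stops waiting. Afterwards, do the same for the waiting base agents.

### Step 4: rounding

Suppose $u$ base agents and $o$ owners are still waiting. Put $\tau=u+o/2$, and stop if $\tau=0$. Let $N$ be the vector of remaining pool items.

Give each waiting base agent the fractional bundle $y=N/\tau$, and each waiting owner $y=N/(2\tau)$. These bundles sum to $N$. Round them by Lemma 3. For an agent currently holding $H$, use the slopes of her tangent at $H+\lfloor y\rfloor$.

All steps run in polynomial time. It remains to show that no sound agent who reaches Step 4 *fails*, that is, ends with value below 8.

Suppose such an agent has $v(H)>7$. Since she is still waiting, each pool item adds less than 1 to $H$. By Lemma 3 and (1), if she fails then
$$v(H+\lfloor y\rfloor)<8\qquad\text{and}\qquad v(H+y)<9. \tag{6}$$

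In the analysis we put auxiliary weights $\omega$ on blocks. Each item inherits the weight of its block.

## 4. Sound owners do not fail

Fix a sound owner, and suppose she fails. Her item is worth more than 7.

She is a splitter, so none of her large blocks lies in $A$. Therefore each large block is the only block of its type: otherwise the first block of that type would be large and of size $n$. By (5), $P$ contains at most one large block. If there is one, call it $X$. Its height is below $t$.

Let $y'$ be $N/(2\tau)$, with the coordinate of $X$'s type set to zero if $X$ exists. The type of her own item does not occur in $y'$. So (6) gives $v(\lfloor y'\rfloor)<1$ and $v(y')<2$. The tangent at $\lfloor y'\rfloor$ therefore satisfies $C<1$ and $p\cdot y'<2$. Define
$$\omega(j,c)=\min\{v_{j,c},\,p_j,\,6\}.$$
Since $\omega(j,c)\le p_j$,
$$\text{the pool at Step 4, excluding }X,\text{ has }\omega\text{-weight below }4\tau. \tag{7}$$

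Consider any outcome $S$ of her witness. The numbers $\min\{v_{j,c},p_j\}$ with $c\le S_j$ sum to at least $15-C>14$, and each is below 8. After capping them at 6, their sum is still at least 12. This is clear if none or at least two are capped. If exactly one is capped, the others sum to more than 6.

Apply the argument of (2) to the SPLC valuation with marginals $\omega(j,c)$. It shows that the items have total $\omega$-weight at least $12n$. By (4), each bag has $\omega$-weight at most 12. So the pool after Step 1 has $\omega$-weight at least
$$12t=12u_0+6o_0.$$

*Suppose $X$ does not exist.* Each copy of the base weighs less than 8, and each item taken by an owner in Step 3 weighs at most 6. When the base agents take items in Step 3, no pool item completes our owner, and her own type is absent from the pool. Each of those items therefore weighs less than 1. The remaining weight is at least
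$$12u_0+6o_0-8u_0-6(o_0-o)-(u_0-u)\ge4u+6o\ge4\tau,$$
contradicting (7).

*Suppose $X$ exists.* Excluding $X$, the pool after Step 1 has weight at least $6t$. By (5), $w(P\setminus\{X\})<1$. So each copy of the base, and each pool item outside $X$, weighs less than 1. Steps 2 and 3 remove weight at most $2u_0+o_0=2t$ outside $X$. At least $4t\ge4\tau$ remains, again contradicting (7).

## 5. Step 1 as seen by a base agent

Fix a sound base agent. For an integer $s\ge0$ and any time during Step 1, let $J_s$ be the set of blocks with surplus at least $s$, and put
$$\Phi_s=\sum_b w(b)\min\{\operatorname{height}(b),\,r+s\}.$$
The set $J_s$ only grows, is contained in $A$, and is an initial segment of each round's list. By (2), initially $\Phi_s\ge15n$.

**Lemma 5.** Suppose $w(J_s)\le7$ at the start of a round with bag $B$. The round lowers $\Phi_s$ by at most 16 if $B$ is a large pair, and by at most 15 otherwise. For every $b\in B\setminus J_s$, it lowers $\Phi_s$ by at most $8+w(b)$.

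*Proof.* The decrease is exactly $w(B\cup J_s)$. If $b\in B\setminus J_s$, all of $J_s$ precedes $b$, so (3) gives the last claim. This also covers large pairs, and bags with a small block outside $J_s$. In the remaining case, $B\setminus J_s$ has at most one block, and the decrease is at most $8+7$. ∎

**Lemma 6.** $w(A)>7$. Consequently $w(P\setminus A)<1$.

*Proof.* Suppose $w(A)\le7$. Then $A$ has no large block, so there are fewer than $t$ large pairs. Lemma 5 gives $\Phi_0\ge15t-(t-1)$ at the end of Step 1. But at that time $\Phi_0\le t\,w(P)<8t$. The second claim follows from (5). ∎

For the rest of this section, **assume that $A$ has no large block**. Then $P$ has none either, and there are at most $t-1$ large pairs.

A small block $b$ in a bag is *early* in that round if the blocks of $P$ preceding it have total weight at most 7. Otherwise it is *late*. The *core* of a bag consists of its late blocks and its large blocks.

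**Lemma 7.** If a bag is not a large pair, its core is a single block or has weight below 2. In particular, the core weighs less than 8, and at most 7 if the bag has a late block.

*Proof.* This is clear if there is no late block. Otherwise, let $K$ be the core, and let $Q$ be the set of blocks of $P$ preceding the first late block. Then $w(Q)>7$ and $Q\cap K=\emptyset$. By (3), $w(K\setminus\{g\})<1$ for every late $g\in K$. So $K$ has no large block. If $K$ has at least two blocks, applying this inequality to two of them gives $w(K)<2$. ∎

The next lemma says that a block used early must end with a substantial surplus.

**Lemma 8.** No bag is a large pair. If a block $b$ is early in $e\ge1$ rounds, then $b\in A$ and
$$(e-1)(7-w(b))\le8\sigma_b-6t. \tag{8}$$

*Proof.* Call a round *bad* if its bag is a large pair or has an early block outside $P$. In any other round, all blocks of the bag outside $P$ lie in its core.

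We first prove the assertion about $b$, assuming that no bad round follows the last round in which $b$ is early. Let $r$ and $h=\operatorname{height}(b)$ be the values just after that round. Let $\lambda=t+\sigma_b$ be the final height of $b$, and put $s=\max\{0,h-r+1\}$.

At the start of that round, $b$ has surplus $h-r<s$. So $J_s\subseteq P$ precedes $b$, and $w(J_s)\le7$ because $b$ is early. By monotonicity, $b\notin J_s$ and $w(J_s)\le7$ in all earlier rounds too. By Lemma 5, just after the round,
$$\Phi_s\ge15r-(t-1)+e(7-w(b)).$$

We now bound $\Phi_s$ from above at the same time.

- The blocks outside $P$ are emptied by the $r-t$ later bags. Exactly $h-\lambda$ of these bags contain $b$, always as a late block. By Lemma 7, the blocks outside $P$ contribute at most $8(r-t)-(h-\lambda)$.
- The blocks of $P$ that preceded $b$ weigh at most 7 in total. The other blocks of $P$ have height at most $h+1\le r+s$. By (5), $P$ contributes at most $7(r+s)+(h+1)$. If $b\in P$, we may subtract $w(b)$, since $b$ itself has height $h$.

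Comparing the two bounds gives
$$e(7-w(b))\le7s+\lambda-7t-w(b)\,\mathbf 1_{b\in P}.$$
Recall that $h-r\le\sigma_b$. If $\sigma_b<0$, then $s=0$ and $\lambda<t$, so the right side is negative. This is impossible because $b$ is small. Hence $b\in A$ and $s\le\sigma_b+1$, which gives (8).

It remains to show that there is no bad round. Suppose otherwise, and consider the last one. An early block outside $P$ in this round would never be early again, so it would lie in $A$ by what we just proved. That is impossible, so the bag is a large pair $\{g,g'\}$. Say $g$ precedes $g'$. Neither block is in $P$.

Let $r$ and $h=\operatorname{height}(g')$ be the values just after this round. Both blocks have height at least $h$, and no later bag contains both. Hence $2h\le r-t$.

By (3), the blocks of $P$ preceding $g'$ weigh less than 1. They include $J_0$, so Lemma 5 gives $\Phi_0\ge15r-(t-1)>14r$. On the other hand, count separately the blocks outside $P$, the blocks of $P$ preceding $g'$, and the rest of $P$:
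$$\Phi_0\le8(r-t)+r+8(h+1)\le13r-12t+8<14r.$$
This is a contradiction. ∎

## 6. Sound base agents do not fail

Suppose a sound base agent fails. At Step 4 she holds the bundle $a$, and $v(a)>7$ by Lemma 6. Put $f=\lfloor N/\tau\rfloor$ and take her tangent at $a+f$. By (1) and (6),
$$C+p\cdot a<8,\qquad p\cdot f<1,\qquad p\cdot N<2\tau. \tag{9}$$
For a block $b=(j,c)$ write $p(b)=p_j$. Since $c\le a_j+1$, we have $p(b)\le w(b)$.

By (5), at most one block of $P$ has weight above 4. If there is one, call it $X$. It lies in $A$ by Lemma 6. It is the first block of its type, since otherwise that first block would also lie in $P$ and weigh more than 4. If $X$ does not exist, read $\{X\}$ as the empty set below. Define
$$G=\sum_{b\in A\setminus\{X\}}p(b),\qquad \Lambda=G+6,$$
$$\omega(X)=0,\qquad\omega(b)=\min\{p(b),\Lambda\}\quad(b\ne X).$$

We bound the total $\omega$-weight from below, and then show that the pool and the bags cannot account for it.

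### 6.1 The total weight

**Lemma 9.** The items have total $\omega$-weight at least $n\Lambda$. If $X$ exists and is large, the total is at least $n\Lambda+(n-|X|)\Lambda$.

*Proof.* Let $S$ be an outcome of the witness. Call an item of type $j$ *capped* if $p_j>\Lambda$.

Suppose $X$ does not exist. Either $S$ contains a capped item, or its $\omega$-weight is $p\cdot S\ge15-C>7+G$. In both cases its weight is at least $\Lambda$. Taking expectations proves the claim.

Now let $X$ have type $\ell$ and weight $x=w(X)>4$. Put
$$\Omega=\sum_{j\ne\ell}\min\{p_j,\Lambda\}S_j,\qquad \eta=\min\{x,\;G+x-1,\;\Lambda\},\qquad\xi=\min\{p_\ell,\eta\}.$$
By (9), $C+p_\ell+G<8$. Also $p_\ell\le x\le C_\ell+p_\ell$.

*If $S_\ell=0$, then $\Omega\ge\Lambda+\eta$.* To see this, note that every bundle $S'$ without type $\ell$ satisfies
$$p\cdot S'\ge v(S')-(C-C_\ell)>v(S')-8+G+x.$$
If $S$ has no capped item, then $\Omega>7+G+x$. If it has exactly one, deleting that item leaves value above 7, so $\Omega>\Lambda+G+x-1$. If it has at least two, then $\Omega\ge2\Lambda$. Each of these bounds is at least $\Lambda+\eta$.

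*If $S_\ell=1+z$ with $z\ge0$, then $\Omega+\xi z\ge\Lambda$.* This is clear if $S$ has a capped item of a type other than $\ell$. Otherwise
$$\Omega+p_\ell z\ge15-C-p_\ell>\Lambda+1.$$
This settles the cases $z=0$ and $\xi=p_\ell$. The case $z\ge1$, $\xi=\Lambda$ is immediate. In the remaining case $\xi=G+x-1$. For $z=1$ use $\xi\ge p_\ell-1$, and for $z\ge2$ use $2\xi\ge\Lambda$.

Thus $\Omega+\theta(S_\ell-1)\ge\Lambda$ always holds, for both $\theta=\xi$ and $\theta=\eta$. Taking expectations,
$$\sum_{j\ne\ell}\min\{p_j,\Lambda\}k_j\ge n\Lambda+\theta(n-k_\ell).$$

If $k_\ell>n$, then $|X|=n$. Take $\theta=\xi$ and add the $k_\ell-n$ items of type $\ell$ outside $X$, each of weight at least $\xi$.

If $k_\ell\le n$, then $|X|=k_\ell$, and we take $\theta=\eta$. When $X$ is large, (5) gives $G<1$, so $\eta=\Lambda$. ∎

### 6.2 The weight of the pool

Let $R$ be the pool after Step 1, and put $E_j=R_j-ta_j$. Thus $E_j$ is the sum of the surpluses of the type-$j$ blocks in $A$ and the heights of the type-$j$ blocks in $P\setminus A$.

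Let $T$ be the set of types with a block in $P\setminus\{X\}$. For $j\in T$ we have $p_j\le4$. Moreover, $p_j<1$ if $a_j=0$ or if $X$ is large.

The pool $R$ has $\omega$-weight at most
$$tG+\sum_{j\in T}p_jE_j. \tag{10}$$

Suppose that in Step 3 the base agents take $\alpha_j$ items of type $j$, and the owners take $\beta_j$. Put $D_j=\alpha_j+\beta_j/2$. Then $\sum_jD_j=t-\tau$ and
$$E_j=N_j+\alpha_j+\beta_j-o_0a_j/2.$$
Since $\beta_j\le o_0$, we obtain
$$E_j\le N_j+2D_j\ \text{ always},\qquad E_j\le N_j+D_j\ \text{ if }a_j\ge1. \tag{11}$$

### 6.3 Case 1: the base has no large block

By Lemmas 7 and 8, the core of each bag $B$ has $\omega$-weight at most $\min\{\Lambda,8\}$. The early blocks of $B$ lie in $A$, so they have total $\omega$-weight at most $G$. In particular, $\omega(B)\le8+G=\Lambda+2$. It follows that
$$\omega(B)\le\Lambda+\sum_{b\text{ early in }B}\min\{\omega(b),2\}.$$

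Let $e_j$ count the early occurrences of type-$j$ blocks other than $X$. Sum the last inequality over the $n-t$ bags, add (10), and compare with Lemma 9. Since $\Lambda-G=6$,
$$6t\le\sum_{j\in T}\big(p_jE_j+\min\{p_j,2\}\,e_j\big). \tag{12}$$

Suppose $e_j>0$. Then $a_j\ge1$, and every block counted by $e_j$ has $w(b)\le4$. By (8), such a block is early at most $(8\sigma_b-6t+3)/3$ times. Summing over these blocks and using $6t\ge3$ gives
$$3e_j\le8E_j-6t+3.$$

We have $t\ge\tau+D_j$. Also $N_j\le\tau(f_j+1)-\frac12$, because $N_j<\tau(f_j+1)$ and both sides are multiples of $\frac12$. With (11), this yields
$$3e_j\le2N_j+2D_j+6\left(N_j-\tau+\tfrac12\right)\le2N_j+2D_j+6\tau f_j.$$
The final bound holds trivially when $e_j=0$.

For $j\in T$ with $a_j\ge1$, we have $p_j\le4$, so the $j$-th term of (12) is at most
$$\tfrac53\,p_jN_j+2\tau\,p_jf_j+\tfrac{16}3D_j.$$
The same bound holds when $a_j=0$, since then $e_j=0$, $p_j<1$ and $E_j\le N_j+2D_j$. Summing and using (9),
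$$6t\le\tfrac{10}3\tau+2\tau+\tfrac{16}3(t-\tau)=\tfrac{16}3t,$$
a contradiction.

### 6.4 Case 2: the base has a large block

The large block is $X$, and $G<1$. There are three kinds of rounds.

*(a) The bag $B$ contains $X$.* By (3), $w(B\setminus\{X,g\})<1$ for every $g\in B\setminus\{X\}$. So $B\setminus\{X\}$ is a single block or has $w$-weight below 2. Hence $\omega(B)\le\Lambda$.

*(b) The bag omits $X$, and $X$ starts the round with negative surplus.* Each such round raises that surplus, so there are at most $n-|X|$ of them. By (4), $\omega(B)\le2\Lambda$.

*(c) The bag omits $X$, and $X$ starts the round with nonnegative surplus.* Then $X$ precedes every block outside $A$. By (3), $B\setminus A$ is a single block or has $w$-weight below 2.

Suppose $\omega(B)>\Lambda$ in a round of kind (c). Since $\omega(B\cap A)\le G$, the set $B\setminus A$ is a single block $g$ with $w(g)>6$. Every $b\in B\cap A$ precedes $X$, because otherwise (3) applied to $b$ would give $w(g)+w(X)<8$. As $\omega(g)\le\Lambda$, we can cover the excess $\omega(B)-\Lambda$ by charging $p(b)$ to each $b\in B\cap A$.

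Suppose $b$ is charged $e$ times. Each of those rounds raises the already nonnegative surplus of $X$. At the start of the last one, $X$ has surplus at least $e-1$, and $b$ precedes $X$. Therefore $e\le\sigma_b+1$. The total charge is at most
$$\sum_{b\in A\setminus\{X\}}p(b)(\sigma_b+1)\le\sum_{j\in T}p_jE_j+G.$$

So the bags have total $\omega$-weight at most
$$(n-t)\Lambda+(n-|X|)\Lambda+\sum_{j\in T}p_jE_j+G.$$
Add (10) and compare with Lemma 9. Using (9), (11) and $p_j<1$ for $j\in T$, we get
$$6t\le2\sum_{j\in T}p_jE_j+G<2\big(2\tau+2(t-\tau)\big)+1=4t+1.$$
This is impossible for $t\ge1$.

No sound owner or base agent fails. This proves Proposition 4, and hence Theorem 1. ∎

## 7. Proof of Theorem 2

There are $n$ copies each of types $X$ and $Y$, and $n-1$ copies of type $Z$. Every agent values her first $Z$ at 2 and further copies at 0. The agents form two groups of size $n/2$.

- An agent in the first group values her first $X$ at 1, further copies of $X$ at 0, and every copy of $Y$ at $2/n$.
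- In the second group, the roles of $X$ and $Y$ are exchanged.

An agent in the first group can form $n-1$ bundles $\{Z,X\}$, and one bundle consisting of one $X$ and all copies of $Y$. Each is worth 3 to her. By symmetry, every agent has MMS at least 3.

Put $\delta=2/\sqrt n$, and suppose every agent receives value above $2+\delta$. Some agent receives no $Z$. By symmetry, assume she is in the first group. She must receive more than $(1+\delta)n/2$ copies of $Y$.

Hence more than $\delta n/2$ agents of the second group receive no $Y$. Each of them gets at most 2 from $Z$, and so needs more than $\delta n/2$ copies of $X$. Together they need more than $(\delta n/2)^2=n$ copies of $X$, which is impossible.

Thus some agent receives at most $2+\delta$, which is at most $\frac23(1+1/\sqrt n)$ of her MMS. ∎
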